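\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tow}{\xrightarrow{\ \omega\ }}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The exact range of Lidskii-type formulae for Dixmier traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a Dixmier trace on a Marcinkiewicz ideal $\M_\psi$ is obtained by summing the eigenvalues outside shrinking connected neighbourhoods of zero. The criterion is necessary and sufficient. It needs no growth condition on $\psi$ and no invariance of the generalised limit, and it extends to semifinite von Neumann algebras. On the Dixmier--Macaev ideal, a cut-off works for all Dixmier traces exactly when it is comparable to $\log(n)/n$, and for all Connes--Dixmier traces exactly when it is $n^{-1+o(1)}$.
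\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{Marcinkiewicz ideals and Dixmier traces}

Dixmier traces \cite{Dixmier} serve as the integral of noncommutative geometry \cite{Connes}. We begin with the ideals on which they are defined. Let $\Psi$ be the class of increasing concave functions $\psi:[0,\infty)\to[0,\infty)$ such that $\psi(t)=O(t)$ as $t\to0$, while $\psi(t)\to\infty$ and $\psi(t)=o(t)$ as $t\to\infty$. Throughout the paper $\psi\in\Psi$ and
$$\varphi(t)=\frac{\psi(t)}t.$$
The function $\varphi$ is continuous, nonincreasing and vanishes at infinity. The Marcinkiewicz ideal $\M_\psi$ consists of the compact operators $T$ on a separable infinite-dimensional Hilbert space $H$ whose singular values satisfy $\sum_{k\le n}s_k(T)=O(\psi(n))$. For $\psi(t)=\log(1+t)$ it is the Dixmier--Macaev ideal $\M_{1,\infty}$.

A generalised limit is a state $\omega$ on $l_\infty$ which vanishes on $c_0$. We call $\omega$ \emph{admissible} if
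$$\tau_\omega(T)=\omega\Big(\frac1{\psi(n)}\sum_{k=1}^ns_k(T)\Big),\qquad 0\le T\in\M_\psi,$$
is additive. The linear extension of $\tau_\omega$ is then a \emph{Dixmier trace}. One usually also asks that $\omega$ be dilation invariant, that is, $\omega(c_{\lceil n/m\rceil})=\omega(c_n)$ for all $m\in\mathbb N$. We do not assume this.

If $\gamma$ is a generalised limit on $L_\infty(0,\infty)$, we set
\begin{equation}\label{cd}
\tilde\omega(f)=\gamma\Big(\frac1{\log t}\int_1^tf(s)\frac{ds}s\Big),\qquad \omega(c)=\tilde\omega(c_{\lceil t\rceil}).
\end{equation}
Such an $\omega$ is dilation invariant. We call it a \emph{Connes--Dixmier limit}. If it is admissible, $\tau_\omega$ is a Connes--Dixmier trace.

\subsection{Lidskii formulae in \cite{AS,SSZ,SUZ}}

The eigenvalues of $T\in\M_\psi$, which we always count with algebraic multiplicity, need not be summable. An analogue of Lidskii's theorem must therefore specify which of them are added at step $n$. The formulae considered here have the form
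\begin{equation}\label{radial}
\tau_\omega(T)=\omega\Big(\frac1{\psi(n)}\sum_{\lambda\in\sigma(T),\ |\lambda|>h(n)}\lambda\Big),\qquad T\in\M_\psi.
\end{equation}
The cut-off $h(n)=1/n$ was treated, for special generalised limits, in \cite{CPS,BF} for positive operators. Azamov and Sukochev \cite{AS} treated operators with $s_n(T)=O(1/n)$. They also allowed non-circular neighbourhoods of zero and semifinite factors. Our starting point is the following result of Sedaev, Sukochev and Zanin \cite[Theorems 31, 14 and 5]{SSZ}.

\begin{thm}\label{ssz}
\begin{enumerate}[(i)]
\item If $\limsup_{t\to\infty}\psi(2t)/\psi(t)<2$, then \eqref{radial} holds with $h=\varphi$ for every dilation invariant admissible $\omega$.
\item If $\psi(t\psi(t))/\psi(t)\to1$, then \eqref{radial} holds with $h(n)=1/n$ for every Connes--Dixmier trace.
\item On $\M_{1,\infty}$, formula \eqref{radial} with $h(n)=1/n$ fails for some Dixmier trace.
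\end{enumerate}
\end{thm}

Sukochev, Usachev and Zanin \cite{SUZ} later proved the formula with $h(n)=1/n$ on $\M_{1,\infty}$ for exponentiation invariant limits. See \cite{GS} for such limits on other ideals. These results give sufficient conditions for two particular cut-offs.

A related line of work shows that traces depend only on the spectrum \cite{Kalton,DK,SZ}, and expresses them through eigenvalues grouped by their index \cite{LSZ,SSUZ,PT}. It does not decide which cut-offs can be used in \eqref{radial}.

\subsection{Statement of main results}

For $E\subset\mathbb N$ we write $\omega(E)=\omega(\chi_E)$, and call $E$ \emph{null} if $\omega(E)=0$. Finite sets and finite unions of null sets are null. We write $c_n\tow c$ if $\{n:|c_n-c|>\eps\}$ is null for every $\eps>0$. We write $c_n=o_\omega(\psi(n))$ if $c_n/\psi(n)\tow0$. If a sequence $c$ is bounded outside a null set $E$, we put $\omega(c)=\omega(c\chi_{\mathbb N\setminus E})$; this does not depend on $E$. When we say that a formula holds, this includes the assertion that the sequence under $\omega$ is bounded outside a null set.

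A \emph{cut-off} is a decreasing sequence $(G_n)$ of bounded connected Borel neighbourhoods of $0\in\mathbb C$ whose diameters tend to zero. We study the formula
\begin{equation}\label{L}
\tau_\omega(T)=\omega\Big(\frac1{\psi(n)}\sum_{\lambda\in\sigma(T)\setminus G_n}\lambda\Big),\qquad T\in\M_\psi.
\end{equation}
It reduces to \eqref{radial} when $G_n$ is the closed disc of radius $h(n)$. Put
$$r_n=\inf\{|z|:z\notin G_n\},\qquad R_n=\sup\{|z|:z\in G_n\},$$
$$\alpha_n=\min\{r_n,\varphi(n)\},\qquad \beta_n=\max\{R_n,\varphi(n)\},$$
and consider the finite sets
$$J(t)=\{n\in\mathbb N:\ \alpha_n\le\varphi(t)\le\beta_n\},\qquad t\ge1.$$
For discs, $n\in J(t)$ means that $\varphi(t)$ lies between $h(n)$ and $\varphi(n)$. A sequence $(t_k)\subset[1,\infty)$ is \emph{lacunary} if $\psi(t_{k+1})\ge2\psi(t_k)$ for all $k$.

The principal result covers every $\psi$, every Dixmier trace and every cut-off.

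\begin{thm}\label{main}
Let $\psi\in\Psi$, let $\omega$ be admissible and let $(G_n)$ be a cut-off. Formula \eqref{L} holds for all $T\in\M_\psi$ if and only if
\begin{equation}\label{C}
\omega\Big(\bigcup_kJ(t_k)\Big)=0\quad\text{for every lacunary sequence }(t_k).
\end{equation}
\end{thm}

Theorem \ref{main} is a special case of Theorem \ref{semifinite} below. There $B(H)$ is replaced by a semifinite von Neumann algebra, and the eigenvalues by the Brown measure.

Our second result lists the cut-offs which serve all Dixmier traces at once.

\begin{thm}\label{all}
Let $\psi\in\Psi$. Formula \eqref{L} holds for every admissible $\omega$ if and only if there is $C>1$ such that
\begin{equation}\label{comparable}
C^{-1}\varphi(n)\le r_n\le R_n\le C\varphi(n)
\end{equation}
for all $n\ge C$ with $\psi(n/C)\ge(1-1/C)\psi(n)$. If there is no such $C$, the formula fails for a dilation invariant admissible $\omega$.
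\end{thm}

In particular, Theorem \ref{ssz}(i) is true for every $\psi\in\Psi$. Its growth hypothesis says precisely that the sequences in \eqref{radial} are bounded on the whole of $\mathbb N$ (Lemma \ref{bounded}).

The third result gives the exact form of Theorem \ref{ssz}(ii) and (iii).

\begin{thm}\label{one over n}
Let $\psi\in\Psi$ and $h(n)=1/n$.
\begin{enumerate}[(i)]
\item Formula \eqref{radial} holds for an admissible $\omega$ if and only if the set $\mathbb N\cap\bigcup_k[t_k/\psi(t_k),t_k]$ is null for every lacunary sequence $(t_k)$.
\item It holds for an admissible Connes--Dixmier limit $\omega$ if and only if
$$\frac{\psi(n\psi(n))}{\psi(n)}\tow1.$$
\item If $\log\psi(t)=o(\sqrt{\log t})$, then all Connes--Dixmier limits are admissible and \eqref{radial} holds for all of them.
\item The sequences in \eqref{radial} are bounded for all $T\in\M_\psi$ if and only if $\psi(t\psi(t))=O(\psi(t))$. In that case \eqref{radial} holds for all Connes--Dixmier traces only if $\log\psi(t)=o(\sqrt{\log t})$.
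\end{enumerate}
\end{thm}

On the Dixmier--Macaev ideal the answers are as follows.

\begin{thm}\label{macaev}
Let $\psi(t)=\log(1+t)$.
\begin{enumerate}[(i)]
\item Formula \eqref{L} holds for all admissible $\omega$ if and only if $r_n\asymp R_n\asymp\log(n)/n$.
\item It holds for a given Connes--Dixmier limit $\omega$ if and only if
$$\frac{\log r_n}{\log n}\tow-1\quad\text{and}\quad\frac{\log R_n}{\log n}\tow-1.$$
\item It holds for all Connes--Dixmier limits if and only if $r_n=n^{-1+o(1)}$ and $R_n=n^{-1+o(1)}$.
\end{enumerate}
\end{thm}

Theorem \ref{all} is proved in Section \ref{sec all}, and Theorems \ref{one over n} and \ref{macaev} in Section \ref{sec cd}.

\subsection{Marcinkiewicz spaces and admissible limits}

Let $m$ denote Lebesgue measure, and let $x^*$ be the decreasing rearrangement of a function $x$ on $(0,\infty)$. We write $X(t)=\int_0^tx^*(s)\,ds$. The space $M_\psi$ is defined by the condition $\|x\|_\psi=\sup_{t>0}X(t)/\psi(t)<\infty$. Its elements are bounded and satisfy $x^*\le\|x\|_\psi\varphi$. Sequences are regarded as step functions.

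Let $\N$ be a von Neumann algebra with a faithful normal semifinite trace $\tr$, and let $\mu(T)$ be the singular value function \cite{FK}. Set
$$\M_\psi(\N)=\{T\in\N:\mu(T)\in M_\psi\},\qquad\|T\|_\psi=\|\mu(T)\|_\psi.$$
For positive $A$ and $B$ we have \cite[Theorems 3.3.3 and 3.3.4]{LSZ}
\begin{equation}\label{sandwich}
\int_0^n\mu(A+B)\le\int_0^n\big(\mu(A)+\mu(B)\big)\le\int_0^{2n}\mu(A+B).
\end{equation}

We often use the following observation: a bounded sequence $c\ge0$ satisfies $\omega(c)=0$ if and only if $c_n\tow0$. The second part of the next lemma is known \cite{KSS}.

\begin{lem}\label{admissible}
\begin{enumerate}[(i)]
\item If $\omega$ is admissible, $x\in M_\psi$ and $K\ge1$, then $X(2n)-X(n/K)=o_\omega(\psi(n))$. This applies in particular to $X=\psi$.
\item If $\omega$ is dilation invariant and $\psi(2n)/\psi(n)\tow1$, then $\omega$ is admissible.
\end{enumerate}
\end{lem}
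\begin{proof}
(i) We may take $K\in\mathbb N$. Let $T$ be the diagonal operator with entries $X(k)-X(k-1)$. The direct sum of $K$ copies of $T$ is a sum of $K$ positive operators with the same singular values as $T$. Its first $n$ singular values add up to $KX(n/K)+O(1)$. Additivity gives $\omega(X(n/K)/\psi(n))=\omega(X(n)/\psi(n))$, whence $X(n)-X(n/K)=o_\omega(\psi(n))$. By concavity, $X(2n)-X(n)\le2(X(n)-X(n/2))$.

(ii) The bounded sequence $c_n=X(n)/\psi(n)$ satisfies $c_{n+1}-c_n\to0$. So $\omega(c_{2n})=\omega(c_{2\lceil n/2\rceil})=\omega(c_n)$. Since $\psi(2n)/\psi(n)\tow1$, we obtain $\omega(X(2n)/\psi(n))=\omega(X(n)/\psi(n))$. Additivity now follows from \eqref{sandwich}.
\end{proof}

By \eqref{sandwich} and Lemma \ref{admissible}(i), for admissible $\omega$ the functional $\tau_\omega(A)=\omega(\psi(n)^{-1}\int_0^n\mu(A))$ is additive on the positive cone of $\M_\psi(\N)$ for every $\N$. We extend it by linearity.

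\section{Lidskii formula with a general cut-off: commutative setting}

In this section $\omega$ is admissible and $(G_n)$ is a cut-off. We compare $G_n$ with the disc $D_n=\{z:|z|\le\varphi(n)\}$. Note that
\begin{equation}\label{symdiff}
G_n\mathbin{\triangle}D_n\subset\{z:\alpha_n\le|z|\le\beta_n\}.
\end{equation}
We fix the lacunary sequence $(u_j)$ given by $\psi(u_j)=2^j$, where $j$ runs over the positive integers with $2^j\ge\psi(1)$.

The first lemma removes the growth hypothesis from \cite[Theorem 20 and Lemma 23]{SSZ}.

\begin{lem}\label{standard}
Let $x=x^*\in M_\psi$, $c>0$ and $d_n=m\{x>c\varphi(n)\}$. Then
$$\frac{d_n}n\tow0,\qquad\int_{\{x>c\varphi(n)\}}x=X(n)+o_\omega(\psi(n)).$$
Consequently, $\int_{\{\varphi(n)/C\le x\le C\varphi(n)\}}x=o_\omega(\psi(n))$ for every $C>1$.
\end{lem}
\begin{proof}
Fix $K\ge1$. By Lemma \ref{admissible},
$$\frac n{2K}\,x\Big(\frac nK\Big)\le X\Big(\frac nK\Big)-X\Big(\frac n{2K}\Big)=o_\omega(\psi(n)).$$
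So outside a null set we have $x(n/K)\le c\varphi(n)$, and hence $d_n\le n/K$. For such $n$,
$$0\le X(n)-X(d_n)\le X(n)-X(n/K)+\frac nK\,c\varphi(n)=\frac cK\psi(n)+o_\omega(\psi(n)).$$
As $K$ is arbitrary, the first two assertions follow. For the last one, subtract the cases $c=1/(2C)$ and $c=C$.
\end{proof}

Next we show that finitely many lacunary sequences control a given function.

\begin{lem}\label{sufficiency}
If \eqref{C} holds and $x=x^*\in M_\psi$, then
$$\int_{\{\alpha_n\le x\le\beta_n\}}x=o_\omega(\psi(n)).$$
\end{lem}
\begin{proof}
Fix $\eps>0$, and let $i$ run over the integers with $1\le i\le1+2\|x\|_\psi/\eps$. For each $j$ and $i$ there is at most one $s$ such that
$$X(s)=i\eps2^j,\qquad\varphi(u_{j+1})\le x(s)\le\varphi(u_j).$$
If it exists, choose $t_{j,i}\in[u_j,u_{j+1}]$ with $\varphi(t_{j,i})=x(s)$. Otherwise put $t_{j,i}=u_j$. When $i$ and the parity of $j$ are fixed, the points $t_{j,i}$ form a lacunary sequence. By \eqref{C} and Lemma \ref{standard}, the set
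$$E=\bigcup_jJ(u_j)\ \cup\ \bigcup_{j,i}J(t_{j,i})\ \cup\ \big\{n:m\{x>\varphi(n)\}>n\big\}$$
is null.

Let $n\notin E$ and $u_j\le n<u_{j+1}$. The interval $[\alpha_n,\beta_n]$ contains $\varphi(n)$, but neither $\varphi(u_j)$ nor $\varphi(u_{j+1})$. Hence it lies in $[\varphi(u_{j+1}),\varphi(u_j)]$. Put $p=m\{x>\beta_n\}$ and $q=m\{x\ge\alpha_n\}$. The integral in the statement equals $X(q)-X(p)$. Since $p\le n$, we have $X(p)\le2^{j+1}\|x\|_\psi$.

Suppose that $X(q)-X(p)>\eps2^j$. The least integer $i$ with $i\eps2^j>X(p)$ is in the range chosen above, and $i\eps2^j<X(q)$. So $X(s)=i\eps2^j$ for some $s\in(p,q)$. Then $\varphi(t_{j,i})=x(s)\in[\alpha_n,\beta_n]$, which contradicts $n\notin E$. Thus $X(q)-X(p)\le\eps2^j\le\eps\psi(n)$.
\end{proof}

For the converse we use sequences modelled on the counterexample in \cite[Theorem 5]{SSZ}. Let $(t_k)$ be lacunary and let $z_k\in\mathbb C$ satisfy $0<|z_k|\le2\varphi(t_k)$. The corresponding \emph{test sequence} is obtained by repeating $z_k$ exactly $N_k=\lceil\psi(t_k)/|z_k|\rceil$ times. We have
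\begin{equation}\label{mass}
\psi(t_k)\le N_k|z_k|\le3\psi(t_k).
\end{equation}
The moduli of any $n$ of its terms add up to at most $\sum_{t_k\le n}3\psi(t_k)+2n\varphi(n)\le8\psi(n)$. So test sequences belong to $M_\psi$.

\begin{lem}\label{necessity}
Suppose that every test sequence $y$ satisfies
\begin{equation}\label{test}
\omega\Big(\frac1{\psi(n)}\Big(\sum_{y_l\notin G_n}y_l-\sum_{y_l\notin D_n}y_l\Big)\Big)=0.
\end{equation}
Then \eqref{C} holds.
\end{lem}
\begin{proof}
\emph{Step 1.} We claim that, for $(t_k)$ and $(z_k)$ as above, the set
\begin{equation}\label{step1}
\bigcup_k\{n:\ z_k\in G_n\mathbin{\triangle}D_n,\ \psi(n)\le2\psi(t_k)\}
\end{equation}
is null. Both $(G_n)$ and $(D_n)$ decrease. So for fixed $z$ the sequence $\chi_{G_n}(z)-\chi_{D_n}(z)$ cannot take both values $1$ and $-1$. After splitting $(z_k)$ into at most eight subsequences, we may assume that its sign is the same for all $z_k$, and that $\Re(\zeta z_k)\ge|z_k|/2$ for a fixed $\zeta\in\{\pm1,\pm i\}$. Then \eqref{test} yields
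$$\omega\Big(\frac1{\psi(n)}\sum_{k:\ z_k\in G_n\triangle D_n}N_k\Re(\zeta z_k)\Big)=0.$$
This sequence is nonnegative and, by \eqref{mass}, at least $1/4$ on the set \eqref{step1}. The claim follows.

\emph{Step 2.} We show that, for every lacunary sequence, the set
$$E((t_k))=\bigcup_k\{n\in J(t_k):\psi(n)\le2\psi(t_k)\}$$
is null. The set $J(t)$ is covered by
\begin{align*}
J^0(t)&=\{n:\ \varphi(n)/2\le\varphi(t)\le2\varphi(n)\},\\
J^-(t)&=\{n:\ r_n\le\varphi(t)<\varphi(n)/2\},\\
J^+(t)&=\{n:\ 2\varphi(n)<\varphi(t)\le R_n\}.
\end{align*}
The part of $E((t_k))$ coming from $J^0$ is null by \eqref{mass} and the last assertion of Lemma \ref{standard}, applied to the test sequence with $z_k=\varphi(t_k)$.

If $J^-(t_k)$ is nonempty, let $n'$ be its least element. Choose $z_k\notin G_{n'}$ with $|z_k|<2\varphi(t_k)$. Then $z_k\in D_n\setminus G_n$ for all $n\in J^-(t_k)$. So the part coming from $J^-$ is null by Step 1.

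If $J^+(t_k)$ is nonempty, let $n'$ be its greatest element. Since $G_{n'}$ is connected and contains $0$, it contains a point $z_k$ with $|z_k|=\varphi(t_k)/2$. Then $z_k\in G_n\setminus D_n$ for all $n\in J^+(t_k)$, and Step 1 applies again.

\emph{Step 3.} Let $n\in J(t_k)$ be large, with $\psi(n)>2\psi(t_k)$. Choose $j$ with $u_j\le n<u_{j+1}$. Then $\psi(u_j)>\psi(n)/2>\psi(t_k)$, so that $t_k<u_j\le n$. Hence $\alpha_n\le\varphi(n)\le\varphi(u_j)\le\varphi(t_k)\le\beta_n$, and $n\in E((u_j))$. Thus, up to a finite set, $\bigcup_kJ(t_k)$ lies in the null set $E((t_k))\cup E((u_j))$.
\end{proof}

\section{Lidskii formula with a general cut-off: noncommutative setting}

Operators in $\M_\psi(\N)$ may lie in no $L_p$-space. We therefore describe their Brown measure by perturbation determinants.

\subsection{The Brown measure}

Let $\mathcal L_1=\{A\in\N:\tr|A|<\infty\}$, with the norm $\|A\|+\tr|A|$. The Fuglede--Kadison determinant on $1+\mathcal L_1$ is given by $\log\Delta(1+A)=\tr\log|1+A|$. We use the following facts, which can be found in \cite{Brown}; see also \cite{DK}.
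\begin{enumerate}[(D1)]
\item $\Delta$ is multiplicative on $1+\mathcal L_1$.
\item If $w\mapsto A(w)\in\mathcal L_1$ is holomorphic, then $\log\Delta(1+A(w))$ is subharmonic (or identically $-\infty$).
\item $\log\Delta(1+A)=\Re\tr\log(1+A)$ if $\|A\|<1$.
\item $\log\Delta(1+A)\le\int_0^\infty\log(1+\mu(s,A))\,ds$.
\end{enumerate}

Let $T\in\M_\psi(\N)$. Since $\mu(T)$ vanishes at infinity, we can write $T=F+K$ with $F\in\mathcal L_1$ and $\|K\|$ as small as we wish. The function
$$v_K(w)=\log\Delta\big((1-wT)(1-wK)^{-1}\big)=\log\Delta\big(1-wF(1-wK)^{-1}\big)$$
is subharmonic for $|w|\,\|K\|<1$. By (D3) it is harmonic near $0$, and
\begin{equation}\label{taylor}
v_K(w)=-\Re(w\tr F)+O(|w|^2).
\end{equation}
Replacing $K$ by $K'$ adds $\log\Delta(U(w))$, where $U(w)=(1-wK)(1-wK')^{-1}$. Both $U$ and $U^{-1}$ are holomorphic with values in $1+\mathcal L_1$. So this term is harmonic by (D1) and (D2). The Riesz measures $\frac1{2\pi}\nabla^2v_K$ thus define a single measure $\eta$ on $\mathbb C$. We let $\nu_T$ be its image under $w\mapsto1/w$.

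If $\N=B(H)$, then $v_K$ is the logarithm of the modulus of a perturbation determinant, and $\nu_T$ counts the nonzero eigenvalues of $T$ with algebraic multiplicity \cite[Chapter IV, \S3]{GK}. If $\tr|T|^p<\infty$ for an integer $p$, then $\nu_T$ is the measure defined in \cite{Brown}. Indeed, that measure is obtained in the same way from $\log\Delta((1-wT)e^{g(wT)})$, where $g(\zeta)=\sum_{1\le j<p}\zeta^j/j$, and the preceding argument applies to $U(w)=(1-wK)e^{g(wT)}$.

The use of subharmonic functions to obtain estimates such as \eqref{est2} goes back to Kalton \cite{Kalton} and, for type II factors, to Dykema and Kalton \cite{DK}.

\begin{lem}\label{jensen}
Let $T\in\M_\psi(\N)$ and $a>0$. Put $P=\chi_{(a/2,\infty)}(|T|)$ and
$$\Lambda(a)=\int_{\{\mu(T)>a/2\}}\log\Big(1+\frac{2\mu(T)}a\Big).$$
Then
\begin{equation}\label{est1}
\nu_T\{|z|>2a\}\le\frac{\Lambda(a)}{\log2},
\end{equation}
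\begin{equation}\label{est2}
\Big|\tr(TP)-\int_{|z|>a}z\,d\nu_T(z)\Big|\le4a\Lambda(a)+a\,\nu_T\{|z|>a\}.
\end{equation}
\end{lem}
\begin{proof}
By scaling we may take $a=1$; write $\Lambda=\Lambda(1)$. Let $F=TP$, $K=T(1-P)$ and $v=v_K$. Since $\|K\|\le1/2$, the function $v$ is subharmonic for $|w|<2$, and $v\le\Lambda$ on the unit circle by (D4). For $|w|<1$ the Poisson--Jensen formula \cite[Section 4.5]{Ransford} reads
$$v(w)=\frac1{2\pi}\int_0^{2\pi}\Re\frac{e^{i\theta}+w}{e^{i\theta}-w}\,v(e^{i\theta})\,d\theta-\int_{|\zeta|<1}\log\Big|\frac{1-\bar\zeta w}{w-\zeta}\Big|\,d\eta(\zeta).$$
At $w=0$ it gives
$$0\le\int_{|z|>1}\log|z|\,d\nu_T(z)=\frac1{2\pi}\int_0^{2\pi}v(e^{i\theta})\,d\theta\le\Lambda.$$
This proves \eqref{est1}. As $v\le\Lambda$ on the circle and its mean is nonnegative, the mean of $|v|$ is at most $2\Lambda$.

The measure $\eta$ vanishes near $0$, so we may apply $2\,\partial/\partial w$ at $w=0$. By \eqref{taylor},
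$$-\tr F=\frac1\pi\int_0^{2\pi}e^{-i\theta}v(e^{i\theta})\,d\theta-\int_{|z|>1}\Big(z-\frac1{\bar z}\Big)\,d\nu_T(z).$$
The first term on the right has modulus at most $4\Lambda$, and \eqref{est2} follows.
\end{proof}

Let $x_T$ be the decreasing rearrangement of $|z|$ with respect to $\nu_T$. Thus $m\{x_T>a\}=\nu_T\{|z|>a\}$ for $a>0$.

\begin{lem}\label{weyl}
If $T\in\M_\psi(\N)$, then $x_T\in M_\psi$.
\end{lem}
\begin{proof}
Let $b>0$. We use \eqref{est1}, Fubini's theorem and the equality $\int_0^1\log(1+1/r)\,dr=2\log2$ to get
$$\int_0^\infty(x_T-2b)_+=2\int_b^\infty\nu_T\{|z|>2a\}\,da\le\frac2{\log2}\int_b^\infty\Lambda(a)\,da\le8\int_{\{\mu(T)>b/2\}}\mu(T).$$
Given $t>0$, take $b=2\|T\|_\psi\varphi(t)$. Then $m\{\mu(T)>b/2\}\le t$, and so
$$\int_0^tx_T\le2bt+8\|T\|_\psi\psi(t)=12\|T\|_\psi\psi(t).\qedhere$$
\end{proof}

\subsection{The cut-off $\psi(n)/n$}

\begin{thm}\label{disc}
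For every $\psi\in\Psi$, every admissible $\omega$ and every $T\in\M_\psi(\N)$,
$$\tau_\omega(T)=\omega\Big(\frac1{\psi(n)}\int_{|z|>\psi(n)/n}z\,d\nu_T(z)\Big).$$
\end{thm}
\begin{proof}
Let $P_n=\chi_{(\varphi(n)/2,\infty)}(|T|)$ and $d_n=\tr P_n$. By Lemma \ref{standard}, $d_n/n\tow0$. If $d_n=0$, then $\Lambda(\varphi(n))=0$. If $0<d_n\le n$, then $\int_0^{d_n}\mu(T)\le\|T\|_\psi\,n\varphi(n)$, and concavity of the logarithm gives
$$\frac{\Lambda(\varphi(n))}n\le\frac{d_n}n\log\Big(1+2\|T\|_\psi\frac n{d_n}\Big).$$
Hence $\Lambda(\varphi(n))/n\tow0$. Also $\nu_T\{|z|>\varphi(n)\}/n\tow0$ by Lemmas \ref{weyl} and \ref{standard}. Now \eqref{est2} with $a=\varphi(n)$ shows that
\begin{equation}\label{first half}
\int_{|z|>\varphi(n)}z\,d\nu_T(z)=\tr(TP_n)+o_\omega(\psi(n)).
\end{equation}

Write $T=\sum_{j=0}^3i^jA_j$ with $0\le A_j\in\M_\psi(\N)$, and let $P_{j,n}=\chi_{(\varphi(n)/2,\infty)}(A_j)$. Let $Q_n$ be the supremum of $P_n,P_{0,n},\dots,P_{3,n}$. Its trace is at most the sum of their traces, so $\tr(Q_n)/n\tow0$ by Lemma \ref{standard}. Since $Q_n-P_n\le1-P_n$, we have
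$$|\tr(TQ_n)-\tr(TP_n)|\le\varphi(n)\tr Q_n=o_\omega(\psi(n)).$$
The same holds for $A_j$ and $P_{j,n}$. Using Lemma \ref{standard} once more,
$$\tr(TP_n)=\sum_{j=0}^3i^j\tr(A_jP_{j,n})+o_\omega(\psi(n))=\sum_{j=0}^3i^j\int_0^n\mu(A_j)+o_\omega(\psi(n)).$$
Combine this with \eqref{first half}, divide by $\psi(n)$ and apply $\omega$.
\end{proof}

\subsection{The general case}

We can now prove the criterion. For $\N=B(H)$ the following is Theorem \ref{main}.

\begin{thm}\label{semifinite}
Let $\psi\in\Psi$, let $\omega$ be admissible and let $(G_n)$ be a cut-off. If \eqref{C} holds, then
\begin{equation}\label{LN}
\tau_\omega(T)=\omega\Big(\frac1{\psi(n)}\int_{\mathbb C\setminus G_n}z\,d\nu_T(z)\Big),\qquad T\in\M_\psi(\N).
\end{equation}
Conversely, \eqref{LN} implies \eqref{C} if $\N$ contains infinitely many mutually orthogonal projections of trace one, for example if $\N$ is $B(H)$ or a factor of type ${\rm II}_\infty$.
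\end{thm}
\begin{proof}
By \eqref{symdiff},
\begin{equation}\label{difference}
\Big|\int_{\mathbb C\setminus G_n}z\,d\nu_T-\int_{\mathbb C\setminus D_n}z\,d\nu_T\Big|\le\int_{\{\alpha_n\le x_T\le\beta_n\}}x_T.
\end{equation}
Under \eqref{C} the right-hand side is $o_\omega(\psi(n))$ by Lemmas \ref{weyl} and \ref{sufficiency}. So \eqref{LN} follows from Theorem \ref{disc}.

Conversely, let $e_l$ be orthogonal projections of trace one and let $y$ be a test sequence. The operator $T=\sum_ly_le_l$ belongs to $\M_\psi(\N)$. Taking for $F$ a finite part of this sum, we see that $\nu_T=\sum_l\delta_{y_l}$. Subtracting the formula of Theorem \ref{disc} from \eqref{LN} gives \eqref{test}, and Lemma \ref{necessity} applies.
\end{proof}

\begin{rem}
Connectedness of $G_n$ was used only in Lemma \ref{necessity}. For disconnected sets condition \eqref{C} remains sufficient; we do not claim that it is necessary.
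\end{rem}

\section{Cut-offs valid for all Dixmier traces}\label{sec all}

\begin{proof}[Proof of Theorem \ref{all}]
Suppose that $C$ exists and that $\omega$ is admissible. By Lemma \ref{admissible}, $\psi(n/C)/\psi(n)\tow1$. So \eqref{comparable} holds outside a null set. By Lemmas \ref{weyl} and \ref{standard}, the right-hand side of \eqref{difference} is $o_\omega(\psi(n))$. Now Theorem \ref{disc} gives \eqref{L}.

Suppose that no such $C$ exists. For every integer $j\ge2$ there is then $n_j\ge j$ such that $\psi(n_j/j)\ge(1-1/j)\psi(n_j)$ and one of the following cases occurs.

If $r_{n_j}<\varphi(n_j)/j$, put $p_j=n_j$ and $q_j=t_j=\sqrt j\,n_j$. For integers $n\in[p_j,q_j]$ we have
$$r_n\le r_{n_j}<\varphi(n_j)/j\le\varphi(t_j)\le\varphi(n).$$
Comparing the slopes of $\psi$ on $[n_j/j,n_j]$ and on $[p_j,q_j]$ gives $\psi(q_j)/\psi(p_j)\le1+(\sqrt j-1)/(j-1)$.

If instead $R_{n_j}>j\varphi(n_j)$, put $p_j=t_j=n_j/\sqrt j$ and $q_j=n_j$. For integers $n\in[p_j,q_j]$ we have
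$$\varphi(n)\le\varphi(t_j)\le\sqrt j\,\varphi(n_j)<R_{n_j}\le R_n,$$
and $\psi(p_j)\ge(1-1/j)\psi(q_j)$.

In both cases $\mathbb N\cap[p_j,q_j]\subset J(t_j)$. Moreover $p_j\to\infty$, $q_j/p_j\to\infty$ and $\psi(q_j)/\psi(p_j)\to1$. Pass to a subsequence for which $(t_j)$ is lacunary, and set
\begin{equation}\label{means}
\omega(c)=\lim_{j\to\mathcal U}\frac1{\log(q_j/p_j)}\int_{p_j}^{q_j}c_{\lceil s\rceil}\frac{ds}s,
\end{equation}
where $\mathcal U$ is a free ultrafilter. This is a generalised limit. It is dilation invariant because $\lceil\lceil s\rceil/m\rceil=\lceil s/m\rceil$ and $q_j/p_j\to\infty$. For $p_j\le n\le q_j/2$ we have $\psi(2n)/\psi(n)\le\psi(q_j)/\psi(p_j)$. So $\omega$ is admissible by Lemma \ref{admissible}(ii). But $\omega(\bigcup_jJ(t_j))=1$, and \eqref{L} fails by Theorem \ref{main}.
\end{proof}

We now identify the role of the hypothesis in Theorem \ref{ssz}(i). The `if' part of the next lemma comes from \cite[Lemma 15]{SSZ}.

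\begin{lem}\label{bounded}
The sequence $\psi(n)^{-1}\sum_{\lambda\in\sigma(T),|\lambda|>\varphi(n)}\lambda$ is bounded for every $T\in\M_\psi$ if and only if $\limsup_{t\to\infty}\psi(2t)/\psi(t)<2$.
\end{lem}
\begin{proof}
If the upper limit is less than $2$, there is $K\ge1$ with $\|x_T\|_\psi\varphi(Kn)\le\varphi(n)$ for large $n$. The sum then has at most $Kn$ terms, and its modulus is at most $K\|x_T\|_\psi\psi(n)$.

Suppose that $\psi(2s)/\psi(s)\to2$ along a sequence $s\to\infty$. For fixed $k\ge1$, concavity gives, along this sequence,
$$\psi(s/k)\le\psi(s)-(1-1/k)(\psi(2s)-\psi(s))=(1/k+o(1))\psi(s).$$
So there is a lacunary sequence $t_k\ge k^2$ with $\varphi(t_k/k)<2\varphi(t_k)$. For $n_k=\lceil t_k/k\rceil$ we get $\varphi(n_k)<2\varphi(t_k)$, and hence $\psi(n_k)<2\psi(t_k)n_k/t_k=o(\psi(t_k))$. Let $T$ be the diagonal operator given by the test sequence with $z_k=2\varphi(t_k)$. By \eqref{mass}, its sum at $n=n_k$ is at least $\psi(t_k)$. The sequence is therefore unbounded.
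\end{proof}

\begin{rem}
For any $\psi$, a bounded sequence is obtained by retaining in this sum at most $n$ eigenvalues, those of largest modulus. By Lemma \ref{standard}, this changes the sequence only on a null set. So it still computes $\tau_\omega(T)$.
\end{rem}

\begin{ex}
Let $\psi$ be the piecewise linear function which agrees with $\sqrt t$ at $0$ and at the points $p_j=(j!)^2$. Then $\psi(p_j)/\psi(p_j/2)\to2$, so Theorem \ref{ssz}(i) does not apply. On the other hand, $\psi(\sqrt j\,p_j)/\psi(p_j)\to1$. So \eqref{means} with $q_j=\sqrt j\,p_j$ defines a Dixmier trace on $\M_\psi$, to which Theorem \ref{disc} applies.
\end{ex}

\section{Lidskii formula for Connes--Dixmier traces}\label{sec cd}

Put $\rho(t)=t\psi(t)$, $\rho_2=\rho\circ\rho$ and $\ell(u)=\log\psi(e^u)$. The function $\ell$ is nondecreasing and $1$-Lipschitz. For large $t$ we have $\rho_2(t)\ge t\psi(t)^2$. Null sets and convergence with respect to the functional $\tilde\omega$ in \eqref{cd} are defined as for $\omega$.

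The change of variable in the next lemma is taken from \cite[Lemma 9]{SSZ}.

\begin{lem}\label{invariance}
The Connes--Dixmier limit \eqref{cd} is admissible if and only if $\gamma(\log\psi(t)/\log t)=0$. In that case $\tilde\omega(f\circ\rho)=\tilde\omega(f)$ for every bounded Borel function $f$.
\end{lem}
\begin{proof}
We have $\int_0^U(\ell(u+\log2)-\ell(u))\,du=\ell(U)\log2+O(1)$. Therefore
$$\omega\Big(\log\frac{\psi(2n)}{\psi(n)}\Big)=\log2\cdot\gamma\Big(\frac{\log\psi(t)}{\log t}\Big),$$
and the first assertion follows from Lemma \ref{admissible}. For $g(u)=f(e^u)$,
$$\int_0^Ug(u+\ell(u))(1+\ell'(u))\,du=\int_{\ell(0)}^{U+\ell(U)}g(v)\,dv.$$
Thus $\int_0^Ug(u+\ell(u))\,du$ and $\int_0^Ug(u)\,du$ differ by at most $2\|f\|_\infty\ell(U)+O(1)$. Divide by $U=\log t$ and apply $\gamma$.
\end{proof}

\begin{lem}\label{quadratic}
Let $\delta(u)=\ell(u+\ell(u))-\ell(u)$, and fix $u_0\ge0$ with $\ell(u_0)\ge0$. For $U\ge u_0$,
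$$\tfrac14\ell(U)^2-O(1)\le\int_{u_0}^U\delta(u)\,du\le2\ell(U)^2.$$
\end{lem}
\begin{proof}
By Fubini's theorem, the integral equals $\int_{u_0}^{U+\ell(U)}m(S_v)\ell'(v)\,dv$, where $S_v=\{u\in[u_0,U]:u\le v\le u+\ell(u)\}$. We have $S_v\subset[v-\ell(v),v]$ and $\ell(U+\ell(U))\le2\ell(U)$, which gives the upper bound. If $v\le U$ is large, then $S_v\supset[v-\ell(v)/2,v]$ by the Lipschitz property. This gives the lower bound.
\end{proof}

For $\eps>0$, let $v_j$ be defined for large $j$ by $\psi(v_j)=(1+\eps)^j$. The sequence $(v_j)$ is a union of finitely many lacunary sequences. So \eqref{C} implies that $\bigcup_jJ(v_j)$ is null. We use this in both proofs below.

\begin{proof}[Proof of Theorem \ref{one over n}]
(i) For large $n$ we have $\alpha_n=1/n$ and $\beta_n=\varphi(n)$. Also $\varphi$ is eventually strictly decreasing, because $\psi$ is concave and not linear. Hence $J(t)=\mathbb N\cap[t/\psi(t),t]$ for large $t$, and Theorem \ref{main} applies.

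(ii) Suppose that the formula holds. Let $n$ be large, with $v_j\le n<v_{j+1}$ and $n\notin J(v_{j+1})$. Then $n<v_{j+1}/\psi(v_{j+1})$, so $\rho(n)<v_{j+1}$ and $\psi(\rho(n))\le(1+\eps)\psi(n)$. As $\eps$ is arbitrary, $\psi(\rho(n))/\psi(n)\tow1$.

Conversely, suppose that $\psi(\rho(n))/\psi(n)\tow1$. Then $\psi(\rho(t))/\psi(t)$ tends to $1$ with respect to $\tilde\omega$. By Lemma \ref{invariance}, so does $\psi(\rho_2(t))/\psi(\rho(t))$, and hence so does $\psi(\rho_2(t))/\psi(t)$. Let $(t_k)$ be lacunary, and put $Y(t)=\sum_{t_k\le t}\psi(t_k)\le2\psi(t)$. Using Lemma \ref{invariance} twice,
$$\tilde\omega\Big(\frac{Y(\rho_2(t))}{\psi(\rho_2(t))}\Big)=\tilde\omega\Big(\frac{Y(t)}{\psi(t)}\Big)=\tilde\omega\Big(\frac{Y(t)}{\psi(\rho_2(t))}\Big).$$
Since $Y(\rho_2(t))\ge Y(t)$ for large $t$, it follows that outside an $\tilde\omega$-null set
\begin{equation}\label{good}
\psi(\rho_2(t))\le2\psi(t),\qquad Y(\rho_2(t))-Y(t)<\tfrac12\psi(\rho_2(t)).
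\end{equation}
Let $t$ be a large non-integer satisfying \eqref{good}. Suppose that $\lceil t\rceil\in[t_k/\psi(t_k),t_k]$ for some $k$. Then
$$\varphi(\rho_2(t))\le\frac2{t\psi(t)}<\frac1{\lceil t\rceil}\le\varphi(t_k),$$
so $t<t_k<\rho_2(t)$. Hence $Y(\rho_2(t))-Y(t)\ge\psi(t_k)\ge\psi(t)\ge\frac12\psi(\rho_2(t))$, contrary to \eqref{good}. Thus the set in (i) is null.

(iii) The assumption says that $\ell(U)^2=o(U)$. All Connes--Dixmier limits are admissible by Lemma \ref{invariance}. By Lemma \ref{quadratic}, $\int_{u_0}^U\delta=o(U)$. So each set $\{\delta>\eps\}$ has density zero. Since $\delta(\log t)=\log(\psi(\rho(t))/\psi(t))$, the condition in (ii) holds.

(iv) If $\psi(\rho(t))=O(\psi(t))$, then $\psi(\rho_2(n))=O(\psi(n))$, and so $\varphi(\rho_2(n))=o(1/n)$. For large $n$ the sum in \eqref{radial} therefore has at most $\rho_2(n)$ terms, and it is $O(\psi(n))$ by Lemma \ref{weyl}. Otherwise there are integers $n_k$ with $\psi(\rho(n_k))/\psi(n_k)\to\infty$, and we may assume that $t_k=\rho(n_k)$ is lacunary. Then $\varphi(t_k)>1/n_k$ for large $k$. For the test sequence with $z_k=\varphi(t_k)$, the sum at $n=n_k$ is at least $\psi(t_k)$. So the sequence in \eqref{radial} is unbounded.

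Finally, let $\psi(\rho(t))=O(\psi(t))$, so that $\delta$ is bounded on $[u_0,\infty)$. Lemma \ref{quadratic} gives $\ell(U)^2=O(U)$, so all Connes--Dixmier limits are admissible. If the formula holds for all of them, then (ii) gives $\tilde\omega(\delta(\log t))=0$ for every $\gamma$. Hence $\int_{u_0}^U\delta=o(U)$, and $\ell(U)^2=o(U)$ by Lemma \ref{quadratic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{macaev}]
(i) For each $C$, the inequality $\psi(n/C)\ge(1-1/C)\psi(n)$ holds for all large $n$. So the assertion is a case of Theorem \ref{all}.

(ii) Here $\varphi(t)=t^{-1+o(1)}$. Suppose that \eqref{L} holds. Let $n\notin\bigcup_jJ(v_j)$ and $v_j\le n<v_{j+1}$. Then $\varphi(v_{j+1})<r_n\le R_n<\varphi(v_j)$. So $-\log r_n/\log n$ and $-\log R_n/\log n$ lie between $(1+\eps)^{-1}-o(1)$ and $1+\eps+o(1)$. As $\eps$ is arbitrary, the condition is necessary.

Conversely, fix $0<\eps<1/4$ and a lacunary sequence $(t_k)$. Outside a null set we have $n^{-1-\eps}\le\alpha_n\le\beta_n\le n^{-1+\eps}$. If such an $n$ belongs to $J(t_k)$ and $k$ is large, then $n\in[t_k^{1-2\eps},t_k^{1+2\eps}]$. Those of these intervals which meet $[1,N]$ have $t_k\le N^2$. Their total logarithmic length is at most
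$$4\eps\sum_{t_k\le N^2}\log t_k\le8\eps\log(1+N^2).$$
Passing from $t$ to $\lceil t\rceil$ in \eqref{cd} changes this total by $O(\sum_kt_k^{-1/2})=O(1)$. Hence $\omega(\bigcup_kJ(t_k))\le16\eps$, and \eqref{C} follows.

(iii) Sufficiency follows from (ii). If the condition fails, there are $\eps\in(0,1)$ and infinitely many $N$ such that $r_N\le N^{-1-\eps}$ or $R_N\ge N^{-1+\eps}$. By monotonicity, in the first case
$$r_n\le n^{-1-\eps/2}\quad\text{for}\quad N\le n\le N^{(1+\eps)/(1+\eps/2)},$$
and in the second case
$$R_n\ge n^{-1+\eps/2}\quad\text{for}\quad N^{(1-\eps)/(1-\eps/2)}\le n\le N.$$
The union of these intervals has positive upper logarithmic density. So it is not null for a suitable Connes--Dixmier limit, and \eqref{L} fails for this limit by (ii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} Azamov N., Sukochev F. {\it A Lidskii type formula for Dixmier traces}, C. R. Math. Acad. Sci. Paris 340 (2005), 107--112.
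\bibitem{BF} Benameur M., Fack T. {\it Type II non-commutative geometry. I. Dixmier trace in von Neumann algebras}, Adv. Math. 199 (2006), 29--87.
\bibitem{Brown} Brown L. G. {\it Lidskii's theorem in the type II case}, Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. 123 (1986), 1--35.
\bibitem{CPS} Carey A., Phillips J., Sukochev F. {\it Spectral flow and Dixmier traces}, Adv. Math. 173 (2003), 68--113.
\bibitem{Connes} Connes A. {\it Noncommutative Geometry}, Academic Press, San Diego, 1994.
\bibitem{Dixmier} Dixmier J. {\it Existence de traces non normales}, C. R. Acad. Sci. Paris 262 (1966), A1107--A1108.
\bibitem{DK} Dykema K., Kalton N. {\it Sums of commutators in ideals and modules of type II factors}, Ann. Inst. Fourier 55 (2005), 931--971.
\bibitem{FK} Fack T., Kosaki H. {\it Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986), 269--300.
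\bibitem{GS} Gayral V., Sukochev F. {\it Dixmier traces and extrapolation description of noncommutative Lorentz spaces}, J. Funct. Anal. 266 (2014), 6256--6317.
\bibitem{GK} Gohberg I., Krein M. {\it Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., Providence, 1969.
\bibitem{Kalton} Kalton N. {\it Spectral characterization of sums of commutators. I}, J. Reine Angew. Math. 504 (1998), 115--125.
\bibitem{KSS} Kalton N., Sedaev A., Sukochev F. {\it Fully symmetric functionals on a Marcinkiewicz space are Dixmier traces}, Adv. Math. 226 (2011), 3540--3549.
\bibitem{LSZ} Lord S., Sukochev F., Zanin D. {\it Singular Traces. Theory and Applications}, De Gruyter, Berlin, 2013.
\bibitem{PT} Ponge R., Tian Y. {\it Nonclassical Weyl laws and Connes' integration for weak Lorentz ideals, I, II}, arXiv:2605.25591, arXiv:2609.09568.
\bibitem{Ransford} Ransford T. {\it Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
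\bibitem{SSZ} Sedaev A., Sukochev F., Zanin D. {\it Lidskii-type formulae for Dixmier traces}, Integral Equations Operator Theory 68 (2010), 551--572. Statements are numbered as in arXiv:1003.1813.
\bibitem{SSUZ} Semenov E., Sukochev F., Usachev A., Zanin D. {\it Banach limits and traces on $\mathcal L_{1,\infty}$}, Adv. Math. 285 (2015), 568--628.
\bibitem{SUZ} Sukochev F., Usachev A., Zanin D. {\it Dixmier traces generated by exponentiation invariant generalised limits}, J. Noncommut. Geom. 8 (2014), 321--336.
\bibitem{SZ} Sukochev F., Zanin D. {\it Which traces are spectral?}, Adv. Math. 252 (2014), 406--428.
\end{thebibliography}

\end{document}
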